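\documentclass[a4paper,aps,prd,10pt,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Rsh}{R_{\mathrm{sh}}}

\begin{document}
\title{Shadow of a black hole surrounded by dark matter:\\ model-independent bounds beyond spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the equatorial width of the shadow of a black hole in an axially symmetric dark matter halo, using the full Einstein equations and no particular density profile or equation of state. For a non-rotating hole of Komar mass $M$, the shadow radius is given by the Schwarzschild formula with an extra factor between $e^{2V/(1+k)}$ and $e^{2V}$. Here $V$ is the potential of the halo, and $k$ bounds the ratio of its meridional pressure to its enthalpy density. A halo of mass $\Delta M$ therefore matters when its size is of order $\Delta M$, rather than $\sqrt{3M\Delta M}$. For a rotating hole surrounded by matter without meridional pressure, we prove that both edges of the shadow lie at least as far out as for a Kerr black hole with the same horizon angular velocity $\Omega_H$ and the same product $\kappa A_H$ of surface gravity and area. This bound is attained for $a/M\leq0.786$. The proof also gives the sharp inequality $\kappa A_H|\Omega_H|\leq2\pi[(\sqrt5-1)/2]^{5/2}$.
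\end{abstract}
\maketitle

\section{Introduction}

The images of M87* and Sgr A* have made the size of a black-hole shadow a measurable quantity \cite{EHT1,EHT2}. Both objects rotate, as far as we know, and both lie inside galaxies whose mass is mostly dark. One would like to know how this mass changes the shadow without first having to guess how it is distributed.

Konoplya \cite{Konoplya} addressed the question with a spherical mass function, which adds a layer of mass $\Delta M$ and thickness $\Delta r_s$ to a Schwarzschild black hole. He found that the shadow grows by a fraction of about $3M\Delta M/\Delta r_s^2$, and left rotation, non-spherical halos and other equations of state open. Later spherical solutions showed that the leading effect is a redshift, linear in the compactness of the halo \cite{Cardoso,KZ,Xavier,Gomez,Chen}. Rotation has mostly been added by prescribing a separable Kerr-like metric \cite{Pantig,Feng,Liu}. Particular self-consistent solutions have also been studied, for a rotating halo \cite{Fernandes} and for a static disc \cite{CunhaDisc}.

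Another line of work replaces models by energy conditions. For static spherical black holes with horizon radius $r_H$, it gives $3\sqrt3\,r_H/2\leq\Rsh\leq3\sqrt3M_{\rm ADM}$ \cite{LuLyu,YangLu,Hod}, as well as bounds on the photon ring \cite{Walia}. The non-spherical extension proposed in \cite{YangLu} concerns the optical area of a photon surface in a static spacetime. For rotating black holes there are bounds on light-ring radii within a Kerr-like family \cite{Lee}, and local stability conditions for light rings \cite{Shipley}. We know of no sharp bound on the shadow itself that allows for rotation or a flattened halo and does not assume separability.

Here we obtain such bounds. Without rotation they are two-sided, hold for halos of any axially symmetric shape, and nearly coincide for non-relativistic dark matter. With rotation we obtain a sharp lower bound for a narrower class of matter, which includes discs of particles on circular orbits. Sec.~II lists the assumptions and the field equations. Sec.~III expresses the edges of the shadow through the metric. The main results are derived in Sec.~IV for non-rotating black holes, Eqs.~(\ref{main1}) and (\ref{main1b}), and in Sec.~V for rotating ones, Eqs.~(\ref{spin}) and (\ref{main2}). Sec.~VI discusses what remains open.

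\section{Modelling dark matter}

We consider a stationary, axially symmetric, circular spacetime which is symmetric about the plane $z=0$,
\begin{equation}\label{metric}
ds^2=-N^2dt^2+X^2(d\phi-\omega dt)^2+e^{2\alpha}(d\rho^2+dz^2).
\end{equation}
The exterior is the half-plane $\rho>0$. One segment of the line $\rho=0$ is a regular non-degenerate horizon, and the rest is a regular axis \cite{Carter,Bardeen}. We write
\begin{equation}
W=NX,\qquad f=\frac NX,\qquad \bA=\frac{\nabla\omega}{f},
\end{equation}
where $\nabla$ is the flat gradient. We regard $(\rho,z,\phi)$ as cylindrical coordinates of a point $\bx\in\mathbb R^3$. The ratio $W/\rho$ lies between two positive constants. At infinity $N=1-M_{\rm ADM}/|\bx|+O(|\bx|^{-2})$, $W/\rho=1+O(|\bx|^{-2})$ and $\omega=O(|\bx|^{-3})$.

Observers with zero angular momentum measure an energy density $\varepsilon$, an azimuthal momentum density $j$ and an azimuthal pressure $p_\phi$. Let $P$ be the sum of the two principal pressures in the $(\rho,z)$ plane. We ask three things of the dark matter.
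\begin{itemize}
\item It is transparent, and it fills a bounded region that does not touch the horizon.
\item It obeys the null energy condition in the two azimuthal directions,
\begin{equation}\label{nec}
\varepsilon+p_\phi\geq2|j|.
\end{equation}
\item Its meridional pressure satisfies, for some constant $k\geq0$,
\begin{equation}\label{press}
0\leq P\leq k(\varepsilon+p_\phi).
\end{equation}
\end{itemize}
A particle with local velocity $v$ contributes to $\varepsilon+p_\phi$, $j$ and $P$ in the ratio $(1+v_\phi^2):v_\phi:(v^2-v_\phi^2)$. Every collisionless halo therefore qualifies with $k=1$, and a non-relativistic one with $k\sim v^2$. A static fluid with $0\leq p\leq\varepsilon$ also qualifies with $k=1$. The mass function of \cite{Konoplya} does not. It gives $\varepsilon+p_\phi=-r\varepsilon'(r)/2$, which is negative at the inner edge of the layer.

Define $\cD h=W^{-1}[\partial_\rho(W\partial_\rho h)+\partial_z(W\partial_zh)]$. We need three of the Einstein equations \cite{Bardeen,BGSM}:
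\begin{align}
\cD\ln W&=8\pi e^{2\alpha}P,\label{eW}\\
\cD\ln N&=\tfrac12|\bA|^2+4\pi e^{2\alpha}(\varepsilon+p_\phi+P),\label{eN}\\
f\,T&=-16\pi e^{2\alpha}j.\label{eO}
\end{align}
Here $T=W^{-1}\partial_a(WA_a/f)$, with $a=\rho,z$. Since $f=N^2/W$, these combine into
\begin{equation}\label{eF}
\cD\ln f-|\bA|^2\pm fT=s_\pm,
\end{equation}
where $s_\pm=8\pi e^{2\alpha}(\varepsilon+p_\phi\mp2j)\geq0$.

The black hole is described by the value $\Omega_H$ of $\omega$ on the horizon, and by
\begin{equation}\label{sigma}
\sigma=\frac{\kappa A_H}{4\pi}=\frac12\int_{\rm horizon}\partial_\rho W\,dz.
\end{equation}
The second form follows from $\kappa=e^{-\alpha}\partial_\rho N$ and $A_H=2\pi\int Xe^\alpha dz$. Without rotation, $\sigma$ is the Komar mass of the hole.

\section{General formula for the width of the shadow of axially symmetric black holes}

A light ray in the plane $z=0$, with unit energy and angular momentum $b$, obeys
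\begin{equation}\label{ray}
N^2e^{2\alpha}\left(\frac{d\rho}{d\lambda}\right)^2=(1-b\,\Omega_+)(1+b\,\Omega_-),
\end{equation}
where $\lambda$ is an affine parameter and
\begin{equation}
\Omega_\pm=f\pm\omega.
\end{equation}
These are the usual light-ring potentials \cite{CunhaLR}. For $b>0$ the second factor in (\ref{ray}) exceeds the first by $2bf$. A ray from infinity therefore reaches the horizon if $b\,\Omega_+<1$ everywhere on its way. It is stopped if $b\,\Omega_+>1$ somewhere. The case $b<0$ is similar. A distant observer in the equatorial plane sees this plane cut the shadow in the segment $-b_-<b<b_+$, with
\begin{equation}\label{edges}
\frac1{b_\pm}=\max_{z=0}\Omega_\pm.
\end{equation}
This holds for any number of light rings. The diameter of the shadow is at least $b_++b_-$. Without rotation both edges equal
\begin{equation}\label{Rsh}
\Rsh=\min_{z=0}\frac XN,
\end{equation}
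which is the ordinary shadow radius when the halo is spherical. For the Kerr metric \cite{BPT},
\begin{equation}\label{bKerr}
\bar b_\pm=\mp a+6M\cos\left[\frac13\arccos\left(\mp\frac aM\right)\right].
\end{equation}

The functions $\Omega_\pm$ obey a simple pair of equations. We have $\nabla\Omega_\pm=f(\nabla\ln f\pm\bA)$, so (\ref{eF}) is equivalent to
\begin{equation}\label{eOm}
\cD\Omega_\pm-\frac{|\nabla\Omega_\pm|^2}{f}=fs_\pm,\qquad f=\frac{\Omega_++\Omega_-}2.
\end{equation}

\section{Shadow of a non-rotating black hole surrounded by dark matter}

In this section $\omega=0$, the metric is smooth, and $M=\sigma$. The Komar mass of the halo is $\Delta M=M_{\rm ADM}-M=\int dm$, where
\begin{equation}
dm=2\pi We^{2\alpha}(\varepsilon+p_\phi+P)\,d\rho\,dz.
\end{equation}

\emph{Potentials of the halo and of the hole.} The operator $\cD$ is uniformly elliptic in $\mathbb R^3$. Let $V\geq0$ be the bounded solution of
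\begin{equation}\label{V}
\cD V=-4\pi e^{2\alpha}(\varepsilon+p_\phi+P)
\end{equation}
that vanishes at infinity. This is the relativistic counterpart of $\int dm'/|\bx-\bx'|$. Put
\begin{equation}
N=e^{-u-V}.
\end{equation}
By (\ref{eN}), $\cD u=0$. The function $u$ tends to $0$ at infinity and to $+\infty$ at the horizon. We define a radius $r$ and an angular variable $y$ by
\begin{equation}
e^{-2u}=1-\frac{2M}r,\quad M\,dy=W(u_z\,d\rho-u_\rho\,dz),
\end{equation}
with $y=0$ on the equator. Subscripts denote derivatives. The form $dy$ is closed because $\cD u=0$. By (\ref{sigma}), $y=\pm1$ on the two halves of the axis. In the Schwarzschild metric $r$ is the usual radius and $y=\cos\theta$.

The pair $(u,y)$ is a global coordinate system, because $u$ has no critical points. Indeed, by the maximum principle each component of $\{u>c\}$ reaches the horizon, and each component of $\{u<c\}$ reaches infinity. Both sets are therefore connected. Around a critical point with $u=c$ they would form at least four alternating sectors \cite{HW}, or at least three if the point is on the axis. A loop joining two sectors of one set would then cut a sector of the other set off from both the horizon and infinity, which is impossible.

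In these coordinates
\begin{equation}\label{Duy}
\cD=|\nabla u|^2\left[\partial_u^2+\partial_y\,w\,\partial_y\right],\quad
w=\frac{W^2}{M^2}=\frac{Q\,(1-y^2)}{\sinh^2u}.
\end{equation}
The last equality defines $Q$, which equals $1$ for the Schwarzschild metric. Since $re^u=Me^{2u}/\sinh u$, we have
\begin{equation}\label{XN}
\frac XN=\frac{r\sqrt{1-y^2}}{\sqrt{1-2M/r}}\,\sqrt Q\,e^{2V}.
\end{equation}

Regularity of the axis makes $Q$ positive and smooth up to $y=\pm1$. Near the horizon and near infinity the spacetime is a vacuum Weyl solution \cite{GH}. In the Weyl coordinates there, $u$ differs from the Schwarzschild potential of mass $M$ by a regular harmonic function, which has no monopole term at infinity. Hence $\ln Q$ is bounded, and it tends to zero uniformly as $u\to0$. It remains to bound $Q$ from both sides.

\emph{Upper bound on $Q$.} Equation (\ref{eW}) with $P\geq0$ gives $(\ln w)_{uu}+w_{yy}\geq0$. This is an inequality version of the Boyer--Finley equation \cite{BF}. In terms of $Q$ it reads
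\begin{equation}\label{toda}
\sinh^2u\,(\ln Q)_{uu}+(1-y^2)Q_{yy}-4yQ_y\geq2(Q-1).
\end{equation}
Suppose that $Q>1$ somewhere. For small $\gamma>0$, the function $\ln Q-\gamma\ln(1+u)$ then has a positive maximum at some finite $u>0$. At that point $Q>1$ and $(\ln Q)_{uu}<0$. If $|y|<1$, we also have $Q_y=0$ and $Q_{yy}\leq0$. If $|y|=1$, we have $yQ_y\geq0$. In both cases (\ref{toda}) fails. Thus
\begin{equation}\label{Qup}
Q\leq1.
\end{equation}

\emph{Lower bound on $Q$ at the equator.} Equations (\ref{eF}), (\ref{V}) and (\ref{press}) give
\begin{equation}\label{Y}
\cD\left(\ln f+\frac{2V}{1+k}\right)=8\pi e^{2\alpha}\,\frac{k(\varepsilon+p_\phi)-P}{1+k}\geq0.
\end{equation}
Introduce the bounded function
\begin{equation}
G=-\frac12\ln Q-\frac{2kV}{1+k}.
\end{equation}
By (\ref{XN}), the bracket in (\ref{Y}) equals $G-2u+\ln\sinh u-\frac12\ln(1-y^2)-\ln M$. With (\ref{Duy}), this gives
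\begin{equation}\label{G}
G_{uu}+\partial_y\left[wG_y+\frac{y\,(Q-1)}{\sinh^2u}\right]\geq0.
\end{equation}
The maximum principle does not apply to $G$ directly, since (\ref{G}) contains $Q_y$, whose sign is unknown. We remove this term by integrating from the equator, as in Baernstein's star-function method \cite{Baernstein}. Let $\Phi(u,y)=\int_0^yG\,dy'$. Reflection symmetry gives $G_y(u,0)=0$, so (\ref{G}) and (\ref{Qup}) imply
\begin{equation}\label{Phi}
\Phi_{uu}+w\,\Phi_{yy}\geq\frac{y\,(1-Q)}{\sinh^2u}\geq0,\qquad0\leq y\leq1.
\end{equation}
The function $\Phi$ is bounded, and it vanishes at $y=0$ and as $u\to0$. At a positive maximum of $\Phi-\gamma\ln(1+u)$ we would have $\Phi_{uu}<0$. We would also have $w\,\Phi_{yy}\leq0$, even at $y=1$, where $w=0$. This contradicts (\ref{Phi}). Hence $\Phi\leq0$, and $G(u,0)=\Phi_y(u,0)\leq0$.

We have shown that $e^{-2kV/(1+k)}\leq\sqrt Q\leq1$ on the equator. Equations (\ref{Rsh}) and (\ref{XN}) now give our first result:
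\begin{equation}\label{main1}
\boxed{\;\min_{r>2M}\frac{r\,e^{2V/(1+k)}}{\sqrt{1-2M/r}}\leq\Rsh\leq\min_{r>2M}\frac{r\,e^{2V}}{\sqrt{1-2M/r}}\;}
\end{equation}
with $V$ taken on the equator. It holds however heavy or flattened the halo may be. In particular,
\begin{equation}
\Rsh\geq3\sqrt3\,M,
\end{equation}
and the inequality is strict if $\Delta M>0$. For $k=0$ the two sides of (\ref{main1}) coincide, and we recover the exact expression for Weyl metrics. If only $P\geq0$ is known, the same proof applies with $k\to\infty$.

\emph{Size of the effect.} Let $\langle V\rangle=\frac12\int_{-1}^1V\,dy$. Integrating (\ref{V}) over $y$ gives $M\langle V\rangle''=-dm/du$. The function $\langle V\rangle$ is bounded and vanishes at $u=0$. Its value at the horizon is therefore
\begin{equation}\label{V0}
V_0=\int\frac uM\,dm=\int\frac{1}{2M}\ln\frac r{r-2M}\,dm.
\end{equation}
For a halo lying between $r_s$ and $r_s+\Delta r_s$, this gives
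\begin{equation}\label{V0b}
\frac{\Delta M}{r_s+\Delta r_s}\leq V_0\leq\frac{\Delta M}{r_s-2M}.
\end{equation}

Suppose that the vacuum region around the hole contains a ball of radius $D>5M$ in Weyl coordinates, centred on the hole. In these coordinates the cylindrical radius is $W$, and $V$ is a non-negative harmonic function of flat space. By Harnack's inequality, any two values of $V$ in the concentric ball of radius $5M$ differ by a factor of at most
\begin{equation}
\eta=\left(\frac{D+5M}{D-5M}\right)^3.
\end{equation}
This smaller ball contains the horizon. It also contains the part $r\leq6M$ of the equator, where (\ref{Qup}) gives $W^2\leq r(r-2M)\leq24M^2$. On that part, therefore, $V_0/\eta\leq V\leq\eta V_0$. On the rest of the equator $r/\sqrt{1-2M/r}\geq3\sqrt6M$, which exceeds $3\sqrt3Me^{2V_0}$ if $V_0\leq1/6$. For such halos (\ref{main1}) gives
\begin{equation}\label{main1b}
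\boxed{\;\frac{2V_0}{(1+k)\,\eta}\leq\ln\frac{\Rsh}{3\sqrt3\,M}\leq2\eta V_0.\;}
\end{equation}
The upper bound does not need the restriction on $V_0$.

When $k\ll1$ and $D\gg M$, the two sides agree. The shadow then depends on the halo only through the single number (\ref{V0}), whatever its shape and pressures. For a distant spherical halo, $M\approx e^{-V_0}r_H/2$, so $\Rsh\approx3\sqrt3\,e^{V_0}r_H/2$. This is the redshift found in \cite{Cardoso}.

By (\ref{V0b}), an extended halo changes the shadow appreciably when its size is comparable to $\Delta M$. For $\Delta M=10^{12}M_{\rm Sun}$ at a typical radius of $20$~kpc, one finds $2V_0\approx5\times10^{-6}$. The estimate $3M\Delta M/\Delta r_s^2$ gives about $10^{-16}$ for Sgr A*. The conclusion of \cite{Konoplya} that such a halo is unobservable thus stands, but the effect is much larger, and it is produced by matter outside the photon sphere.

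\section{Shadow of a rotating black hole surrounded by dark matter}

We now allow any rotation of the hole and of the matter, but take $P=0$. This covers dark discs of particles on co-rotating and counter-rotating circular orbits. Thin discs are allowed: the metric is then locally Lipschitz, and the inequalities below hold for distributions.

By (\ref{eW}), $W$ is harmonic in the half-plane, so $W=\rho$. Then $\cD$ is the Laplacian of flat $\mathbb R^3$, and by (\ref{sigma}) the horizon is the rod $\rho=0$, $|z|\leq\sigma$. We choose the sense of $\phi$ so that $\Omega_H\geq0$.

We shall compare the solution with a Kerr metric, as in the proofs of black-hole uniqueness \cite{Mazur,Weinstein}. Those proofs control the distance between two solutions. Here we need to order them, which is possible because of the signs in (\ref{eOm}).

\emph{The reference metric.} A Kerr black hole of mass $M$ and spin $a$ has $\sigma=\sqrt{M^2-a^2}$ and $\Omega_H=a/[2M(M+\sigma)]$. With $q=\sigma/M$,
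\begin{equation}\label{q}
\sigma\Omega_H=\frac q2\sqrt{\frac{1-q}{1+q}}.
\end{equation}
The right-hand side has its maximum $\frac12q_*^{5/2}$ at $q_*=(\sqrt5-1)/2$, where $a/M=\sqrt{q_*}\approx0.786$. Each smaller value is taken exactly once with $q>q_*$. We call $q\geq q_*$ the slow branch, and take the reference metric on it. Its quantities carry a bar.

Let $r$ and $\theta$ be its Boyer--Lindquist coordinates, and put
\begin{align}
\xi&=r-M,&\Lambda&=\xi^2-\sigma^2\cos^2\theta,\nonumber\\
\Sigma&=r^2+a^2\cos^2\theta,&d_\pm&=r^2+a^2\pm a\rho.
\end{align}
Then $\rho=\sqrt{\xi^2-\sigma^2}\sin\theta$, $z=\xi\cos\theta$, and
\begin{gather}
\bar f=\frac{\rho\,\Sigma}{d_+d_-\sin^2\theta},\qquad\bar\omega=\frac{2Mar}{d_+d_-},\\
\bar\Omega_\pm=\frac{n_\pm}{\rho\,n_\pm+2Mr},\qquad n_\pm=\frac\rho{\sin^2\theta}\pm a.\label{OmK}
\end{gather}
The denominator in (\ref{OmK}) equals $d_\pm$, which is comparable to $r^2$. We also have
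\begin{equation}
|\bar\bA|^2=\frac{\sin^2\theta}\Lambda\left(\frac{d_+d_-}\Sigma\right)^2\left(\bar\omega_r^2+\frac{\bar\omega_\theta^2}{\xi^2-\sigma^2}\right).
\end{equation}
Since $\Lambda\geq\xi^2\sin^2\theta$ and $\bar\omega_\theta\propto\xi^2-\sigma^2$, it follows that
\begin{equation}\label{Abound}
|\bar\bA|\leq C\,(M+|\bx|)^{-3}.
\end{equation}
Here and below, $C$ and $c$ denote positive constants that may change from line to line.

\emph{A linear inequality.} Suppose that $(f,\omega)$ satisfies (\ref{eOm}) with $s_\pm\geq0$, and has the same $\sigma$ and $\Omega_H$ as the reference metric. Define
\begin{equation}
\delta_\pm=\frac{\Omega_\pm-\bar\Omega_\pm}{\bar f},\qquad\bc_\pm=\frac{\nabla\bar\Omega_\pm}{\bar f}.
\end{equation}
Regularity of the axis and the horizon \cite{Carter} means that $f/\bar f=\bar X^2/X^2$ is bounded, and that $\omega-\bar\omega=O(\xi-\sigma)$ near the horizon. Together with the behaviour at infinity, this gives
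\begin{equation}\label{dbound}
|\delta_\pm|\leq C\,(M+|\bx|)^{-1}.
\end{equation}
Completing a square in (\ref{eOm}), we get
\begin{multline}
\cD\Omega_\pm-2\bc_\pm\cdot\nabla\Omega_\pm+|\bc_\pm|^2f\\
=fs_\pm+\frac{|\nabla\Omega_\pm-f\bc_\pm|^2}f.
\end{multline}
The left-hand side is linear in $(\Omega_+,\Omega_-)$ and vanishes for the Kerr metric. We subtract the Kerr equation, divide by $\bar f$, and use $\cD\ln\bar f=|\bar\bA|^2$. The result is
\begin{equation}\label{Ld}
\cL_\pm\delta=\frac f{\bar f}\,s_\pm+\frac{|\nabla\Omega_\pm-f\bc_\pm|^2}{f\bar f}\geq0,
\end{equation}
where
\begin{multline}\label{L}
\cL_\pm\delta=\cD\delta_\pm\mp2\bar\bA\cdot\nabla\delta_\pm+2|\bar\bA|^2\delta_\pm\\
+\tfrac12|\bc_\pm|^2(\delta_\mp-\delta_\pm).
\end{multline}
No expansion has been made in (\ref{Ld}). The operator $\cL$ is the linearization of (\ref{eOm}) about the Kerr metric.

\emph{A positivity lemma.} Let $\psi_\pm\geq0$ be locally Lipschitz for $\rho>0$, with $\cL_\pm\psi\leq0$. We claim that either $\psi_\pm\equiv0$, or
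\begin{equation}\label{lemma}
\psi_\pm\geq c\,(M+|\bx|)^{-1}.
\end{equation}

To see this, drop the non-negative terms $2|\bar\bA|^2\psi_\pm$ and $\frac12|\bc_\pm|^2\psi_\mp$ in (\ref{L}). The strong maximum principle \cite{GT} shows that each component is either positive or identically zero. If one vanishes, its inequality becomes $|\bc_\pm|^2\psi_\mp\leq0$. The other then vanishes too, because $\bc_\pm\neq0$ almost everywhere.

Now let both components be positive, and put $\psi_0=\min(\psi_+,\psi_-,1)$. For the smaller component, the last two terms of (\ref{L}) are non-negative. Kato's inequality \cite{BP} therefore gives
\begin{equation}\label{psi0}
\cD\psi_0-\mathbf v\cdot\nabla\psi_0\leq0,\qquad|\mathbf v|\leq2|\bar\bA|,
\end{equation}
for a measurable vector field $\mathbf v$. The line $\rho=0$ has zero capacity in $\mathbb R^3$, and $\psi_0$ and $\mathbf v$ are bounded. Hence (\ref{psi0}) holds across this line as well. By the weak Harnack inequality (Theorem 8.18 of \cite{GT}), $\psi_0$ has a positive lower bound on every ball. Outside a large ball, (\ref{Abound}) shows that $|\bx|^{-1}+M|\bx|^{-2}$ satisfies the reverse of (\ref{psi0}). A small multiple of this function therefore lies below $\psi_0$, which proves (\ref{lemma}).

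\emph{A positive solution.} The term $2|\bar\bA|^2\delta_\pm$ in (\ref{L}) has the wrong sign for a direct maximum principle. The standard remedy is to find a positive solution of the linear system \cite{PW}. The Kerr family itself provides one. Let a dot denote $d/dM$ at fixed $\Omega_H$, $\rho$ and $z$. Then
\begin{equation}
h_\pm=-\dot{\bar\Omega}_\pm/\bar f
\end{equation}
satisfies $\cL_\pm h=0$. Differentiating the relations above gives
\begin{gather}
\dot\sigma=q^2+q-1,\qquad\dot a=\frac{a(M+\sigma)}{M^2},\\
\dot\xi=\frac{\sigma\dot\sigma\,\xi\sin^2\theta}\Lambda,\qquad
\frac{(\sin^2\theta)^{\displaystyle\cdot}}{\sin^2\theta}=\frac{2\sigma\dot\sigma\cos^2\theta}\Lambda.
\end{gather}
From (\ref{OmK}), $-\dot{\bar\Omega}_\pm=2[(r+M+M\dot\xi)n_\pm-Mr\dot n_\pm]/d_\pm^2$. Using $M-\sigma=\sigma^2/M-M\dot\sigma$ and $\Lambda-\sigma\xi\sin^2\theta=(\xi-\sigma)(\xi+\sigma\cos^2\theta)$, we obtain
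\begin{equation}\label{h}
h_\pm=\frac{2d_\mp}{\Sigma\,d_\pm}\left(I_1\mp I_2\sin\theta\sqrt{\frac{\xi-\sigma}{\xi+\sigma}}\right),
\end{equation}
where
\begin{align}
I_1&=r+M+\frac{M\sigma\dot\sigma}\Lambda\left(\xi\sin^2\theta+2r\cos^2\theta\right),\\
I_2&=\frac{a\sigma}M+\frac{aM\dot\sigma}\Lambda\left(\xi\sin^2\theta+(\xi+\sigma)\cos^2\theta\right).
\end{align}

On the slow branch $0\leq\dot\sigma\leq q$, so $a\dot\sigma\leq\sigma$. Also $a\leq3\sigma/2$, $\xi+\sigma\leq r$ and $\xi\sin^2\theta/\Lambda\leq1/\sigma$. The three terms of $I_2$ are thus bounded as follows:
\begin{equation}
0\leq I_2\leq\sigma+M+\frac{3M\sigma\dot\sigma\,r\cos^2\theta}{2\Lambda}.
\end{equation}
Consequently,
\begin{equation}
I_1-I_2\geq r-\sigma+\frac{M\sigma\dot\sigma\,\xi}{2\Lambda}>0.
\end{equation}
It follows that $h_\pm\geq c/(M+|\bx|)$ everywhere. Away from the two ends of the rod, which are the only zeros of $\Lambda$, we also have $h_\pm\leq C/(M+|\bx|)$. If $q>q_*$, then $h_\pm\to\infty$ at these ends. If $q=q_*$, then $\dot\sigma=0$ and the upper bound holds everywhere.

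\emph{Comparison.} Let $\mu$ be the supremum of $\delta_\pm/h_\pm$ over both signs and all points. It is finite by (\ref{dbound}). The pair $\psi=\mu h-\delta$ is non-negative, and $\cL_\pm\psi\leq0$ by (\ref{Ld}).

First let $q>q_*$, and suppose that $\mu>0$. Near the ends of the rod, $\psi_\pm\geq\mu h_\pm/2$, because $\delta_\pm$ is bounded. In particular $\psi\not\equiv0$, so (\ref{lemma}) gives $\psi_\pm\geq c\,h_\pm$ elsewhere too. Then $\delta_\pm\leq(\mu-c)h_\pm$ for some $c>0$, contrary to the definition of $\mu$. Hence
\begin{equation}\label{order}
\Omega_\pm\leq\bar\Omega_\pm.
\end{equation}
Applying the lemma to $-\delta$ shows that either $\delta_\pm\equiv0$ or $\delta_\pm\leq-c/(M+|\bx|)$.

Next let $q=q_*$. If $\psi\not\equiv0$, then (\ref{lemma}) gives the same contradiction, whatever the sign of $\mu$. So $\delta=\mu h$, and both terms on the right of (\ref{Ld}) vanish. This means that $s_\pm=0$ and $\nabla\Omega_\pm/f=\nabla\bar\Omega_\pm/\bar f$. The conditions at infinity then give $f=\bar f$ and $\omega=\bar\omega$.

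It remains to show that a reference metric always exists. Suppose that $\sigma\Omega_H>\frac12q_*^{5/2}$, and choose $\beta\in(0,1)$ with $\beta\sigma\Omega_H=\frac12q_*^{5/2}$. The pair $(f,\beta\omega)$ satisfies (\ref{eF}) with the non-negative sources
\begin{equation}
(1-\beta^2)|\bA|^2+\tfrac12(1+\beta)s_\pm+\tfrac12(1-\beta)s_\mp.
\end{equation}
By the case $q=q_*$, these must vanish, so $\bA\equiv0$. This is impossible, since $\omega$ goes from $\Omega_H>0$ at the horizon to zero at infinity. Therefore every black hole in our class obeys
\begin{equation}\label{spin}
\boxed{\;\frac{\kappa A_H|\Omega_H|}{4\pi}\leq\frac12\left(\frac{\sqrt5-1}2\right)^{5/2}\approx0.1501.\;}
\end{equation}

The reference metric is thus defined by (\ref{q}) in all cases. Equations (\ref{order}) and (\ref{edges}) give our second result:
\begin{equation}\label{main2}
\boxed{\;b_\pm\geq\mp a+6M\cos\left[\frac13\arccos\left(\mp\frac aM\right)\right],\;}
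\end{equation}
where $M$ and $a$ belong to the Kerr black hole on the slow branch with the same $\kappa A_H$ and $\Omega_H$. Since $\delta_++\delta_-\simeq-4(M_{\rm ADM}-M)/|\bx|$ at infinity, we also get $M_{\rm ADM}\geq M$. Equality at either edge, in the mass bound, or in (\ref{spin}) requires $s_\pm=0$ and that $N$, $X$ and $\omega$ take their Kerr values.

The bound (\ref{main2}) is valid for any spin of the actual black hole. It is the best possible in terms of $\kappa A_H$ and $\Omega_H$, since the reference metric attains it for every allowed pair of values. An isolated Kerr black hole with $a/M>0.786$ does not attain it, because it shares these data with a slower and lighter one.

\emph{Size of the effect.} The same argument gives an explicit margin. Let $U$ be the flat-space potential defined by
\begin{equation}
\cD U=-4\pi e^{2\alpha}(\varepsilon+p_\phi-2|j|)=-\tfrac12\min(s_+,s_-),
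\end{equation}
with $U\to0$ at infinity. Assume that its maximum $U_m$ is positive, and put $\tau=U\sqrt{2/U_m}$ and $g=\cosh\tau$. Substitution into (\ref{eF}) shows that the pair $(gf,\omega)$ has the sources
\begin{multline}
\tanh\tau\,\cD\tau+\left|\frac{\nabla\tau}g\mp\bA\tanh\tau\right|^2\\
+\frac{g+1}{2g}\,s_\pm+\frac{g-1}{2g}\,s_\mp.
\end{multline}
The second line is at least $\min(s_+,s_-)$. The first term is at least $-(U/U_m)\min(s_+,s_-)$, because $\tanh\tau\leq\tau$. The sources are therefore non-negative, and (\ref{order}) applies to $(gf,\omega)$. Since $g\geq1+U^2/U_m$, we obtain $\Omega_\pm+fU^2/U_m\leq\bar\Omega_\pm$. At the point where the maximum in (\ref{edges}) is reached, this reads
\begin{equation}\label{margin}
b_\pm\geq\bar b_\pm\left[1+(1\mp\omega b_\pm)\,\frac{U^2}{U_m}\right].
\end{equation}
Here $1\mp\omega b_\pm=fb_\pm$ is positive outside the horizon. When $U$ at the light ring is comparable to $U_m$, the margin is of first order in the potential of the dark matter, as in (\ref{main1b}).

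\section{Discussions}

We have bounded the shadow of a black hole in dark matter without assuming spherical symmetry, separability or a weak field. For a non-rotating hole, Eq.~(\ref{main1}) replaces the formula of \cite{Konoplya} by one that applies to every smooth static, axially and reflection symmetric collisionless halo of finite extent. Its uncertainty is set by the squared velocities of the particles. For a rotating hole with $P=0$, the dark matter can only push both edges of the shadow outwards, even if it counter-rotates.

Our reference quantity is $\kappa A_H$ rather than the area alone. In spherical symmetry the weak energy condition gives $\kappa A_H/4\pi\leq r_H/2$ \cite{Visser}. In that case the bound of \cite{YangLu,Hod} is stronger than the bare inequality $\Rsh\geq3\sqrt3M$, although it does not estimate the size of the effect as (\ref{main1b}) does.

Three questions remain open. All our bounds concern the chord that the equatorial plane cuts from the shadow, and they do not determine the full shape or the view from other inclinations. With rotation, we have not obtained an upper bound, or a lower bound that is attained above $a/M=0.786$. Finally, the integration that handles meridional pressure in Sec.~IV does not carry over directly to the coupled system (\ref{L}). We therefore do not know whether (\ref{spin}) and (\ref{main2}) hold for $P>0$.

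\begin{thebibliography}{99}
\bibitem{EHT1} K.~Akiyama \emph{et al.}, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{EHT2} K.~Akiyama \emph{et al.}, Astrophys. J. Lett. \textbf{930}, L12 (2022).
\bibitem{Konoplya} R.~A.~Konoplya, Phys. Lett. B \textbf{795}, 1 (2019).
\bibitem{Cardoso} V.~Cardoso, K.~Destounis, F.~Duque, R.~P.~Macedo and A.~Maselli, Phys. Rev. D \textbf{105}, L061501 (2022).
\bibitem{KZ} R.~A.~Konoplya and A.~Zhidenko, Astrophys. J. \textbf{933}, 166 (2022).
\bibitem{Xavier} S.~V.~M.~C.~B.~Xavier, H.~C.~D.~Lima and L.~C.~B.~Crispino, arXiv:2303.17666.
\bibitem{Gomez} G.~Gomez, arXiv:2603.16402.
\bibitem{Chen} C.-Y.~Chen, H.~Hassanabadi and S.~Zare, arXiv:2609.27379.
\bibitem{Pantig} R.~C.~Pantig and E.~T.~Rodulfo, Chin. J. Phys. \textbf{68}, 236 (2020).
\bibitem{Feng} H.~Feng, Z.~Cai, R.-J.~Yang and J.~Zhang, arXiv:2604.11822.
\bibitem{Liu} Y.-Y.~Liu, T.-Y.~Ye and Z.~Li, arXiv:2606.08616.
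\bibitem{Fernandes} P.~G.~S.~Fernandes and V.~Cardoso, \emph{Spinning black holes in astrophysical environments}, arXiv:2507.04389.
\bibitem{CunhaDisc} P.~V.~P.~Cunha, N.~A.~Eir\'o, C.~A.~R.~Herdeiro and J.~P.~S.~Lemos, JCAP \textbf{03}, 035 (2020).
\bibitem{LuLyu} H.~L\"u and H.-D.~Lyu, Phys. Rev. D \textbf{101}, 044059 (2020).
\bibitem{YangLu} R.-Q.~Yang and H.~L\"u, Eur. Phys. J. C \textbf{80}, 949 (2020).
\bibitem{Hod} S.~Hod, arXiv:2603.03421.
\bibitem{Walia} R.~Kumar Walia, B.~Georgiev and C.-k.~Chan, arXiv:2607.11840.
\bibitem{Lee} H.~Lee and B.~Gwak, arXiv:2610.30736.
\bibitem{Shipley} J.~O.~Shipley, arXiv:2610.14747.
\bibitem{Carter} B.~Carter, in \emph{Black Holes}, edited by C.~DeWitt and B.~S.~DeWitt (Gordon and Breach, New York, 1973), p.~57.
\bibitem{Bardeen} J.~M.~Bardeen, in \emph{Black Holes}, edited by C.~DeWitt and B.~S.~DeWitt (Gordon and Breach, New York, 1973), p.~241.
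\bibitem{BGSM} S.~Bonazzola, E.~Gourgoulhon, M.~Salgado and J.~A.~Marck, Astron. Astrophys. \textbf{278}, 421 (1993).
\bibitem{CunhaLR} P.~V.~P.~Cunha and C.~A.~R.~Herdeiro, Phys. Rev. Lett. \textbf{124}, 181101 (2020).
\bibitem{BPT} J.~M.~Bardeen, W.~H.~Press and S.~A.~Teukolsky, Astrophys. J. \textbf{178}, 347 (1972).
\bibitem{HW} P.~Hartman and A.~Wintner, Amer. J. Math. \textbf{75}, 449 (1953).
\bibitem{GH} R.~Geroch and J.~B.~Hartle, J. Math. Phys. \textbf{23}, 680 (1982).
\bibitem{BF} C.~P.~Boyer and J.~D.~Finley, J. Math. Phys. \textbf{23}, 1126 (1982).
\bibitem{Baernstein} A.~Baernstein, Acta Math. \textbf{133}, 139 (1974).
\bibitem{Mazur} P.~O.~Mazur, J. Phys. A \textbf{15}, 3173 (1982).
\bibitem{Weinstein} G.~Weinstein, Comm. Pure Appl. Math. \textbf{43}, 903 (1990).
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983), Chap.~8.
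\bibitem{BP} H.~Brezis and A.~C.~Ponce, C. R. Math. Acad. Sci. Paris \textbf{338}, 599 (2004).
\bibitem{PW} M.~H.~Protter and H.~F.~Weinberger, \emph{Maximum Principles in Differential Equations} (Prentice-Hall, Englewood Cliffs, 1967).
\bibitem{Visser} M.~Visser, Phys. Rev. D \textbf{46}, 2445 (1992).
\end{thebibliography}

\end{document}
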